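\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\ov}{\overline}

\title{Selling club goods with network effects:\\ When are dominant strategies optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A seller offers a club good to buyers whose values depend on the number of consumers. Under single crossing, we determine exactly when a deterministic dominant-strategy mechanism is optimal among all Bayesian mechanisms, whatever the seller's costs. Valuations for different audience sizes must be affinely related wherever virtual values need ironing, and differences of ironed virtual values must be monotone. The optimum then maximizes ironed virtual surplus. This replaces the regularity, hazard-rate and curvature assumptions of Meisner and Pillath (2024) by a necessary and sufficient condition. When the condition fails, Bayesian mechanisms can earn arbitrarily many times more.
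\end{abstract}
\noindent JEL-Classification: D82.

\section{Introduction}

The audience of a streamer or podcaster often consists of many casual users and a few devoted fans. The two groups differ in what they would pay for the content, and also in how much they care about the size of the community around it. Such an audience need not have a regular type distribution, and its taste for company need not be proportional to its taste for content. We ask how far the theory of selling to small audiences extends to these cases.

Meisner and Pillath (2024), henceforth MP, model the creator as the seller of a club good with network effects. Their main result (Proposition 1, together with Lemma 9) is that maximizing virtual surplus profile by profile gives a deterministic dominant-strategy mechanism that is optimal even under Bayesian incentive constraints. Besides single crossing, they assume strictly increasing virtual values, a monotone hazard rate, and a sign restriction on second derivatives of valuations. For irregular environments, they suggest ironing separately for each audience size.

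We find the exact scope of this conclusion. Call an environment \emph{ironable} if valuations for different sizes are affinely related on every ironing interval, and if the difference of any two ironed virtual values is monotone. In ironable environments, ironing size by size yields a deterministic dominant-strategy mechanism that no Bayesian mechanism improves upon (Proposition \ref{p:suff}). In every other single-crossing environment, there are seller costs for which some Bayesian mechanism strictly beats all deterministic dominant-strategy mechanisms (Proposition \ref{p:nec}). This converse is our main contribution. It holds for each given number of buyers, valuation function and type distribution.

Two further results describe what lies outside the condition. With or without single crossing, dominant strategies are optimal for all distributions and costs exactly when valuations are separable (Proposition \ref{p:sep}). Moreover, the loss from insisting on deterministic dominant-strategy mechanisms has no multiplicative bound, even with two buyers, uniform types and no costs (Proposition \ref{p:gap}).

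\textbf{Literature:} The model is that of MP, who add network effects to Cornelli (1996). Ironing is due to Myerson (1981). His method covers valuations that are a type times a function of the consumer set, a class studied with network effects by Haghpanah et al.\ (2013). Our sufficiency proof combines his argument with the comparison of maximizers in MP. Toikka (2011) and Augias (2026) iron nonlinear objectives over monotone scalar allocations. That class is too small here, because a buyer's interim allocation is a lottery over sizes and need not be monotone.

Mookherjee and Reichelstein (1992), Manelli and Vincent (2010), Gershkov et al.\ (2013), and Kushnir and Liu (2019) give conditions under which dominant strategies come at no loss. Closest to our converse is Whitmeyer (2026). With finitely many types, he shows that separable utility is necessary and sufficient for \emph{every} Bayesian mechanism to have a possibly random dominant-strategy equivalent when agents, alternatives and priors may vary. Proposition \ref{p:sep} is a counterpart for profit-maximizing mechanisms in the club-good model. Proposition \ref{p:nec} also fixes the prior, and separability is then no longer necessary.

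Strausz (2006) shows, for one agent, that bunching is what can make lotteries profitable. We borrow the device of redrawing a report within an interval from Hartline and Lucier (2010). Proposition \ref{p:gap} adapts a construction of Briest et al.\ (2015) and Hart and Nisan (2019).

\section{Model}

\textbf{Players and profit:} There are $N\ge2$ buyers. The seller picks a consumer set $J\subseteq\{1,\dots,N\}$ and payments $m_i$, and earns $\sum_i m_i+\Phi(|J|)$. In MP, $\Phi(k)=\varphi(k)-c\one_{k>0}$ combines a fixed cost $c$ with unrestricted profit network effects $\varphi$. Thus $\Phi$ can be any vector in $\mathbb R^{N+1}$.

\textbf{Types and valuations:} Private types are independent draws from a distribution $F$ with a continuous positive density on $[0,\ov\theta]$. Utility is quasilinear. Type $\theta$ values membership in a consumer set of size $k$ at $v(\theta,k)$, and exclusion at zero. The derivative $v_\theta(\cdot,k)$ is continuous and strictly positive.

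We label each type by its quantile $u=F(\theta)$, which is uniform on $[0,1]$. Values and virtual values become
\[
w_k(u)=v(F^{-1}(u),k),\qquad \psi_k(u)=w_k(u)-(1-u)w_k'(u).
\]
We write $w=(w_1,\dots,w_N)$ and $\psi=(\psi_1,\dots,\psi_N)$. Note that
\begin{equation}\label{e:int}
\int_s^t\psi_k=(1-s)w_k(s)-(1-t)w_k(t).
\end{equation}

\textbf{Single crossing:} MP's single-crossing and common-sign assumptions imply
\begin{equation}\label{e:sc}
\text{for all }k,l,\quad w_k'-w_l'\text{ is either identically zero or nowhere zero on }[0,1].\tag{SC}
\end{equation}
We impose \eqref{e:sc} only where stated.

\textbf{Mechanisms:} A \emph{rule} $p$ is a measurable map from profiles $\bu\in[0,1]^N$ to lotteries over consumer sets. Let $x_i(\bu)\in\mathbb R^N$ have as its $k$th entry the probability that $i\in J$ and $|J|=k$. Let $X_i(u_i)$ be its expectation over $\bu_{-i}$.

A \emph{Bayesian mechanism} is a rule with payments that satisfy interim incentive and participation constraints. A \emph{dominant-strategy mechanism} is, as in MP, a deterministic rule with payments that satisfy both constraints ex post. Let $V(\Phi)$ and $D(\Phi)$ be the suprema of expected profit over these two classes, so that $D\le V$.\footnote{With several agents, independent atomless types and finitely many alternatives, every Bayesian mechanism has a deterministic counterpart with the same interim allocations and utilities (Chen et al., 2019). So $V$ is also the value of deterministic Bayesian mechanisms. Our proofs do not use this fact.} We study when
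\begin{equation}\label{e:E}
D(\Phi)=V(\Phi)\quad\text{for all }\Phi\in\mathbb R^{N+1}.\tag{E}
\end{equation}

\section{Analysis}

\textbf{Road map:} We first construct the optimal mechanism in ironable environments. We then show that ironability is necessary. Finally, we let the distribution vary and consider the size of the loss. All proofs are in the appendix.

\subsection{Direct implementation in dominant strategies}

\textbf{Implementability:} Call a bounded measurable function $X$ \emph{implementable} on an interval if, for all $s,t$ in that interval, in either order,
\begin{equation}\label{e:ic}
\int_s^t w'(r)\cdot\big(X(r)-X(s)\big)\,dr\ge0 .
\end{equation}
The interval is $[0,1]$ unless stated otherwise. The following facts are standard.

\begin{lem}\label{l:ic}
(a) A rule $p$ is part of a Bayesian mechanism if and only if every $X_i$ is implementable. The highest profit it then yields is
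\[
\Pi(p)=\sum_i\int_0^1\psi\cdot X_i+\mathbb E\,\Phi(|J|).
\]
(b) A deterministic rule is part of a dominant-strategy mechanism if and only if every $x_i(\cdot,\bu_{-i})$ is implementable. The profit $\Pi(p)$ is then obtained with
\begin{equation}\label{e:pay}
m_i(\bu)=w(u_i)\cdot x_i(\bu)-\int_0^{u_i}w'(r)\cdot x_i(r,\bu_{-i})\,dr .
\end{equation}
(c) If $X$ is implementable, then $(w(t)-w(s))\cdot(X(t)-X(s))\ge0$ for all $s,t$.
\end{lem}

\subsubsection{The ironed problem}

Let $\Psi_k(u)=\int_0^u\psi_k$, let $\ov\Psi_k$ be its greatest convex minorant, and let $\ov\psi_k=\ov\Psi{}_k'$. The \emph{ironing intervals of size $k$} are the components of the open set $\{\Psi_k>\ov\Psi_k\}$. All other points of $[0,1]$ are \emph{contact points}. Because $\psi_k$ is continuous, $\ov\psi_k$ is continuous and nondecreasing. It equals the mean of $\psi_k$ on each ironing interval, and it equals $\psi_k$ at each contact point in $(0,1)$.

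The environment $(v,F)$ is \textbf{ironable} if, for all sizes $k,l\in\{1,\dots,N\}$,
\begin{itemize}
\item[(A)] $w_l'/w_k'$ is constant on each ironing interval of size $k$, and
\item[(M)] $\ov\psi_k-\ov\psi_l$ is nondecreasing or nonincreasing on $[0,1]$.
\end{itemize}
Condition (A) makes ironed virtual surplus an upper bound on profit.

\begin{lem}\label{l:bound}
Under (A), all sizes have the same ironing intervals. Every implementable $X$ satisfies $\int_0^1\psi\cdot X\le\int_0^1\ov\psi\cdot X$, with equality if $X$ is constant on each ironing interval.
\end{lem}

Fix any order on consumer sets. Let $\ov p$ select the first set in this order that maximizes
\begin{equation}\label{e:score}
\Phi(|J|)+\sum_{i\in J}\ov\psi_{|J|}(u_i).
\end{equation}
Thus, for each size, the seller considers the buyers with the highest ironed virtual values, and she then picks the best size.

\subsubsection{The full constrained problem}

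To implement $\ov p$, we need not assume single crossing. A weak form of it follows from the ironed virtual values.

\begin{lem}\label{l:order}
Under (A), if $\ov\psi_k-\ov\psi_l$ is nondecreasing, then $w_k'\ge w_l'$ on $[0,1]$.
\end{lem}

\begin{prop}\label{p:suff}
In an ironable environment, for every $\Phi$, the rule $\ov p$ with payments \eqref{e:pay} is a dominant-strategy mechanism and earns $V(\Phi)$.
\end{prop}

The proof treats one buyer at a time. It therefore also applies when buyers have different ironable pairs $(v_i,F_i)$ and when $\Phi$ depends on the set $J$ itself.

\textbf{Discussion of ironability:} MP's environments are ironable: regularity leaves no ironing intervals, and their Lemma 12 gives (M). So are all \emph{separable} environments, in which
\[
v(\theta,k)=a_k\,v(\theta,1)+b_k\qquad\text{for constants }a_k>0,\ b_k\in\mathbb R,
\]
whatever the distribution, because then $\ov\psi_k=a_k\ov\psi_1+b_k$. Here, types may disagree on whether a larger audience is desirable.

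Ironable environments can also be both irregular and nonseparable. Start from a smooth, irregular, separable one with distinct $a_k$. Any sufficiently $C^2$-small change of $w$, supported in a compact interval on which $\ov\psi{}_1'>0$, preserves (A) and (M).

\subsection{Necessity}

\textbf{Two sizes:} Fix sizes $L,H\ge1$ with $w_H'>w_L'$ on $[0,1]$. Either may be the larger number. Define the increments
\[
h=(w_L,\ w_H-w_L),\qquad d=(\psi_L,\ \psi_H-\psi_L).
\]
A \emph{two-size rule} only selects sets of size $L$ or $H$. It gives buyer $i$ the vector
\[
y_i=(x_{iL}+x_{iH},\ x_{iH})\in\mathcal T:=\{\xi\in\mathbb R^2:1\ge\xi_1\ge\xi_2\ge0\},
\]
with interim expectation $Y_i$. Since $w\cdot x_i=h\cdot y_i$, implementability is \eqref{e:ic} with $h$ in place of $w$. Both entries of $h'$ are positive, so componentwise nondecreasing functions are implementable. With $\Phi(L)=0$ and $\Phi(H)=\Delta$, profit is
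\[
\Pi_\Delta(p)=\sum_i\int_0^1d\cdot Y_i+\Delta\Pr(|J|=H).
\]
Let $V_\Delta$ be its supremum over two-size rules with implementable $Y_i$. Call a two-size rule \emph{monotone} if, for each $i$ and each measurable $B\subseteq[0,1]^{N-1}$, the function $u_i\mapsto\int_By_i(u_i,\bu_{-i})\,d\bu_{-i}$ is nondecreasing up to a null set. Dominant strategies enter the argument only through this property.

\textbf{1. Making a type marginal:} We cannot compute the optimum in a general environment. We can, however, choose costs so that the optimum uses both sizes when all buyers are close to a given type.

\begin{lem}\label{l:tie}
Suppose \eqref{e:E} holds. For each open interval $I\subseteq(0,1)$, there are a $\Delta$ and a symmetric monotone rule $p$ with $\Pi_\Delta(p)=V_\Delta$ and $\Pr(|J|=H\mid\bu\in I^N)=1/2$.
\end{lem}

\textbf{2. Local optimality:} Under this rule, a buyer in $I$ who faces rivals in $I$ is sometimes excluded, sometimes served in size $L$, and sometimes served in size $H$. The seller can therefore shift his allocation in several directions. Such shifts may violate ex-post incentives, but interim incentives can be restored at negligible cost. Hence none of them may be profitable.

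\begin{lem}\label{l:local}
Suppose \eqref{e:E} holds. For each $u_0\in(0,1)$, there are $\alpha,\beta\in[0,1]$ and $\mu\in\mathbb R^2$ such that:
\begin{itemize}
\item[(i)] Either $\alpha=\beta=u_0$ and $\mu=d(u_0)$; or $\alpha<u_0<\beta$, $\mu$ is the mean of $d$ on $[\alpha,\beta]$, and on this interval $h-\mu$ and $d-\mu$ are multiples of one fixed vector with positive entries.
\item[(ii)] $\int_\alpha^s(\psi_H-\mu_1-\mu_2)\ge0$ for all $s\in[0,1]$.
\item[(iii)] $\int_s^\alpha(d_1-\mu_1)\le0$ for all $s<\alpha$, and $\int_\beta^s(d_2-\mu_2)\ge0$ for all $s>\beta$.
\end{itemize}
\end{lem}

The second case of (i) arises when the types in $[\alpha,\beta]$ are bunched. If the curve $h$ bulged away from its chord there, the seller could profitably offer a modified lottery that attracts only types in the bulge.

\textbf{3. From local to global:} These conditions hold at every type, and together they pin down the ironed virtual values.

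\begin{lem}\label{l:pair}
Suppose \eqref{e:E} holds. Then $L$ and $H$ have the same ironing intervals, $w_H'/w_L'$ is constant on each of them, and $\ov\psi_H-\ov\psi_L$ is nondecreasing.
\end{lem}

Pairs of sizes with $w_k'\equiv w_l'$ satisfy (A) and (M) trivially. Under \eqref{e:sc}, Lemma \ref{l:pair} covers all other pairs. Together with Proposition \ref{p:suff}, this proves our main result.

\begin{prop}\label{p:nec}
Fix $N\ge2$ and an environment satisfying \eqref{e:sc}. Then $D(\Phi)=V(\Phi)$ for all $\Phi$ if and only if the environment is ironable. In that case, $\ov p$ is optimal.
\end{prop}

\textbf{Discussion of regularity:} Regularity and single crossing do not suffice. Let $N=2$, let types be uniform on $[0,1]$, and let $v(\theta,1)=2\theta$ and $v(\theta,2)=3\theta+2\theta^2$. Both $\psi_1=4\theta-2$ and $\psi_2=6\theta^2+2\theta-3$ increase. Their difference is not monotone, so $D(\Phi)<V(\Phi)$ for some $\Phi$.

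On the other hand, increasing virtual values cannot be given up while MP's remaining assumptions are kept. Suppose that $w_H'>w_L'$ for some pair and that $\psi_H-\psi_L$ is nondecreasing, as their Lemma 12 ensures. On an ironing interval, (A) would make $\psi_H-\psi_L$ an increasing affine function of $\psi_L$, which falls somewhere on that interval. So any ironing at all violates (A). For some $\Phi$, neither size-by-size ironing nor any other dominant-strategy mechanism then reaches the Bayesian optimum.

\subsection{Arbitrary distributions and the size of the loss}

If dominant strategies are to be optimal for every type distribution, we obtain a characterization that does not assume single crossing.

\begin{prop}\label{p:sep}
Fix $N\ge2$ and $v$. Property \eqref{e:E} holds for every $F$ if and only if $v$ is separable.
\end{prop}

The improvements behind Proposition \ref{p:nec} are small perturbations. The total gain can nevertheless be large.

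\begin{prop}\label{p:gap}
Let $N=2$, let types be uniform on $[0,1]$, and let $\Phi=0$. For every integer $M\ge2$, there are smooth valuations with $0<v(\cdot,1)<v(\cdot,2)$ that satisfy \eqref{e:sc} and for which $D(\Phi)\le48$ and $V(\Phi)\ge M/32$.
\end{prop}

\section{Conclusion}

Under single crossing, ironability is the exact condition for a club-good seller to lose nothing from deterministic dominant-strategy mechanisms, whatever her costs. It can be checked by one-dimensional convexifications, and it yields an explicit optimal mechanism.

Two questions remain open. For a fixed distribution, we have not proved that (A) and (M) are necessary for pairs of sizes whose marginal valuations agree at some types but not at all of them, a case that MP exclude. We also do not describe the optimal mechanism in environments that are not ironable.

\appendix
\section*{Appendix}
\section{Proofs}

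\begin{proof}[Proof of Lemma \ref{l:ic}]
Let $U$ be a buyer's truthful utility and $X$ his allocation, both interim for (a) and both ex post for (b). Incentive compatibility says that $U(t)\ge U(s)+(w(t)-w(s))\cdot X(s)$ for all $s,t$. This implies $U(t)=U(0)+\int_0^tw'\cdot X$ (Milgrom and Segal, 2002), and given this formula it is equivalent to \eqref{e:ic}. As $U$ is nondecreasing, participation amounts to $U(0)\ge0$. The expected payment is $\int(w\cdot X-U)=\int\psi\cdot X-U(0)$, and \eqref{e:pay} sets $U(0)=0$. For (c), add \eqref{e:ic} for $(s,t)$ and $(t,s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bound}]
Let $(a,b)$ be an ironing interval of size $k$. By (A), $w_l$ is an increasing affine function of $w_k$ there, and $\psi_l$ is the same function of $\psi_k$. Since $\Psi_k$ lies strictly above its chord on $(a,b)$, so does $\Psi_l$. Hence $(a,b)\subseteq\{\Psi_l>\ov\Psi_l\}$. By symmetry, the ironing intervals coincide.

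On such an interval, write $w'=w_1'\lambda$ with a constant vector $\lambda$. Then $\psi-\ov\psi=(\psi_1-\ov\psi_1)\lambda$, and $\lambda\cdot X$ is nondecreasing by Lemma \ref{l:ic}(c). Because $\Psi_1-\ov\Psi_1$ is nonnegative and vanishes at $a$ and $b$,
\[
\int_a^b(\psi-\ov\psi)\cdot X=-\int_{(a,b)}(\Psi_1-\ov\Psi_1)\,d(\lambda\cdot X)\le0,
\]
with equality if $X$ is constant on $(a,b)$. Sum over the ironing intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:order}]
At a contact point $u\in(0,1)$, equation \eqref{e:int} gives
\[
(w_k-w_l)(u)=\frac1{1-u}\int_u^1(\ov\psi_k-\ov\psi_l)\ge(\ov\psi_k-\ov\psi_l)(u)=(\psi_k-\psi_l)(u).
\]
By the definition of $\psi$, this means $w_k'(u)\ge w_l'(u)$.

Next, every ironing interval $(a,b)$ has $b<1$. Otherwise $\ov\Psi_k(u)$ would equal the chord $w_k(0)-(1-u)w_k(a)$ on $(a,1)$, which exceeds $\Psi_k(u)=w_k(0)-(1-u)w_k(u)$. So the constant value of $w_k'/w_l'$ on $(a,b)$ is its value at the interior contact point $b$, which is at least one. Continuity covers $u=0$ and $u=1$.
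\end{proof}

\begin{proof}[Proof of Proposition \ref{p:suff}]
Fix $i$ and $\bu_{-i}$. Let $J_s$ be the set chosen when $u_i=s$. Put $k_s=|J_s|$ if $i\in J_s$ and $k_s=0$ otherwise, with $w_0=\ov\psi_0=0$. We claim that $w'_{k_t}\ge w'_{k_s}$ on $[0,1]$ whenever $s<t$.

This is clear if $J_s=J_t$. Otherwise, in terms of \eqref{e:score}, $J_t$ is weakly better than $J_s$ at $t$, and $J_s$ is weakly better than $J_t$ at $s$. One comparison is strict, because ties are broken in a fixed order. Adding them gives
\[
(\ov\psi_{k_t}-\ov\psi_{k_s})(t)>(\ov\psi_{k_t}-\ov\psi_{k_s})(s).
\]
Since $\ov\psi_{k_s}$ is nondecreasing, $k_t\ne0$. If $k_s=0$, the claim is immediate. If not, (M) makes $\ov\psi_{k_t}-\ov\psi_{k_s}$ nondecreasing, and Lemma \ref{l:order} gives the claim.

The integrand in \eqref{e:ic} is therefore nonnegative for $r>s$ and nonpositive for $r<s$. By Lemma \ref{l:ic}(b), $\ov p$ is implemented in dominant strategies. By Lemmas \ref{l:ic}(a) and \ref{l:bound}, no Bayesian mechanism earns more than the expected maximum of \eqref{e:score}. The rule $\ov p$ earns exactly this amount, because it is constant in $u_i$ on each ironing interval.
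\end{proof}

\textbf{Conventions for Lemmas \ref{l:tie} and \ref{l:local}:} Since $\min\{L,H\}<N$, any point of $\mathcal T$ can be given to a specified buyer by a lottery over sets of size $L$ and $H$. We can thus reset a buyer's interim allocation on a null set of types without affecting profit or the other buyers. Accordingly, we identify rules that agree almost everywhere, and we take monotone functions to be right-continuous. We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the Lebesgue measure of a set of types. The set of rules is weak$^*$ compact and metrizable as a subset of $L^\infty$, and profit is continuous on it.

\begin{proof}[Proof of Lemma \ref{l:tie}]
A two-size rule is monotone exactly when, for all $i$ and $B$ and all intervals $S$ to the left of $S'$,
\begin{equation}\label{e:mono}
\frac1{|S|}\int_{S\times B}y_i\le\frac1{|S'|}\int_{S'\times B}y_i .
\end{equation}
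So the symmetric monotone rules form a compact convex set. Let $O(\Delta)$ be the convex subset on which $\Pi_\Delta=V_\Delta$.

We first show that $O(\Delta)\neq\emptyset$. Set $\Phi^n(L)=0$, $\Phi^n(H)=\Delta$, and $\Phi^n(k)=-n$ for all other $k$, including $k=0$. By \eqref{e:E}, some dominant-strategy rule $p^n$ earns at least $V(\Phi^n)-1/n\ge V_\Delta-1/n$. Virtual values are bounded, so $p^n$ uses the other sizes with probability $O(1/n)$. A subsequence therefore converges to a two-size rule $p$ with $\Pi_\Delta(p)\ge V_\Delta$.

Fix $\bu_{-i}$ and consider the types $u_i$ at which $p^n$ uses size $L$ or $H$. On these types, $y_i^n$ takes values in the chain $(0,0)\le(1,0)\le(1,1)$ and is nondecreasing by Lemma \ref{l:ic}(c). Hence $p^n$ satisfies \eqref{e:mono} up to an error that vanishes as $n\to\infty$, and $p$ is monotone. In particular, its interim allocations are implementable, so $\Pi_\Delta(p)=V_\Delta$. Averaging $p$ over permutations of the buyers gives an element of $O(\Delta)$.

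Now let $\pi(p)=\Pr(|J|=H\mid I^N)$. Consider the set of $\Delta$ for which some $p\in O(\Delta)$ has $\pi(p)\le1/2$, and the analogous set with $\pi(p)\ge1/2$. These sets cover $\mathbb R$. They are closed, by compactness and because $V_\Delta$ is $1$-Lipschitz in $\Delta$. Both are nonempty: comparison with constant rules shows that optimal rules use $H$ with vanishing probability as $\Delta\to-\infty$, and $L$ with vanishing probability as $\Delta\to\infty$. Hence the two sets intersect, and mixing two optimal rules gives $\pi=1/2$.
\end{proof}

To prove Lemma \ref{l:local}, fix $I$, $\Delta$ and $p$ as in Lemma \ref{l:tie}. Let $Y$ be the common, nondecreasing interim allocation. There are two cases.
\begin{itemize}
\item \emph{Separation:} $Y$ is not constant on $I$. Put $K=I$ and $\omega=\sup_{s,t\in I}|d(s)-d(t)|$.
\item \emph{Bunching:} $Y$ is constant on $I$. Let $K\supseteq I$ be the largest open subinterval of $(0,1)$ on which $Y$ is constant, and put $\omega=0$.
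\end{itemize}
Write $K=(\alpha,\beta)$. The endpoints that lie in $(0,1)$ are \emph{cut points}. They split $[0,1]$ into at most three \emph{pieces}, with each cut point assigned to the piece on its right. We identify $K$ with its piece. Below, $C$ denotes constants that depend only on $N$ and $h$.

\begin{lem}\label{l:repair}
Let $R$ be $K$ or $[0,1]$, and let $E=R\times K^{N-1}$. Let $\tilde p$ be a two-size rule that equals $p$ outside $E$. On $E$, let it depend only on $u_1$ and give buyer 1 the vector $\xi(u_1)$, where $\xi$ is implementable on each piece in $R$. Then $\Pi_\Delta(\tilde p)\le\Pi_\Delta(p)+C\omega|E|$.
\end{lem}

\begin{proof}
\emph{Step 1: Jumps restore implementability.} Let $\kappa=\min_{j,r}h_j'(r)/\max_r|h'(r)|>0$. Suppose $Z$ is implementable on each piece and has values in $[0,\gamma]^2$. Suppose $A$ is nondecreasing and has a jump of norm at least $\gamma/\kappa$ at each cut point. Then $A+Z$ is implementable on $[0,1]$.

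Indeed, the part of the integral \eqref{e:ic} that lies in the piece of $s$ is nonnegative. For $r$ in another piece, $h'(r)\cdot(A(r)-A(s))$ has the sign of $r-s$. Its absolute value is at least $\gamma\max|h'|$, which bounds $|h'(r)\cdot(Z(r)-Z(s))|$. So the rest of the integral is nonnegative too.

\emph{Step 2: Jumps are cheap.} Let $S$ be an open interval on which $Y$ is not constant, and let $Y_S$ be the mean of $Y$ on $S$. Modify $p$ by redrawing buyer $i$'s report uniformly from $S$ whenever it lies in $S$. This leaves the distribution of $|J|$ and the other interim allocations unchanged, and it replaces $Y_i$ by $Y_S$ on $S$. The new $Y_i$ is nondecreasing. At both ends of $S$, it has a jump of norm at least
\[
\sigma=\frac1{2|S|}\int_S|Y-Y_S|>0,
\]
because in each coordinate the positive and negative parts of $Y-Y_S$ have equal integrals. The loss of profit is
\[
\int_Sd\cdot(Y-Y_S)\le2\sigma|S|\sup_{s,t\in S}|d(s)-d(t)|.
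\]
Fix $\eta>0$. For every buyer $i$ and cut point $z$, we obtain a two-size rule $p^{iz}$ and a number $\sigma_z>0$ with three properties: all interim allocations are nondecreasing, buyer $i$'s has a jump of norm at least $\sigma_z$ at $z$, and
\begin{equation}\label{e:cheap}
\Pi_\Delta(p^{iz})\ge\Pi_\Delta(p)-(2\omega|K|+\eta)\sigma_z .
\end{equation}
Under separation, take $S=K$. Under bunching, the maximality of $K$ leaves two possibilities. If $Y$ jumps at $z$, take $p^{iz}=p$. Otherwise, $Y$ is nonconstant on arbitrarily short intervals $S$ with endpoint $z$, and we take a sufficiently short one.

\emph{Step 3: Mixing.} Let $E_{-i}$ be the product of the factors of $E$ other than the $i$th. Then $\gamma_i:=|E_{-i}|\le|E|/|K|$. Write $\tilde Y_i=A_i+Z_i$, where $Z_i$ is the integral of $\tilde y_i$ over $E_{-i}$ and $A_i$ is the integral over the complement. Since $p$ is monotone, $A_i$ is nondecreasing. The function $Z_i$ has values in $[0,\gamma_i]^2$. On each piece it is nondecreasing or a positive multiple of $\xi$, and so it is implementable there.

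For small $\varepsilon>0$, put weight $\varepsilon$ on $\tilde p$, weight $\varepsilon\gamma_i/(\kappa\sigma_z)$ on each $p^{iz}$, and the remaining weight on $p$. By Step 1, the mixture has implementable interim allocations, so it earns at most $V_\Delta=\Pi_\Delta(p)$. With \eqref{e:cheap}, this gives
\[
\Pi_\Delta(\tilde p)-\Pi_\Delta(p)\le\frac{2}{\kappa}(2\omega|K|+\eta)\sum_i\gamma_i .
\]
As $\eta\to0$, the bound becomes at most $4N\omega|E|/\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Keep the notation above. Let $\mu$ be the mean of $d$ on $K$, and let $\pi=\Pr(|J|=H\mid K^N)$. Then $0<\pi<1$, and $\pi=1/2$ under separation. Profit is the expectation of
\[
\sum_j(d(u_j)-\mu)\cdot y_j+g(|J|),\qquad g(L)=L\mu_1,\quad g(H)=H(\mu_1+\mu_2)+\Delta .
\]
If the $j$th factor of $E$ is $K$, then under $p$
\begin{equation}\label{e:small}
\Big|\int_E(d(u_j)-\mu)\cdot y_j\Big|\le\omega|E| .
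\end{equation}
Under separation, this holds because $|d-\mu|\le\omega$ on $K$. Under bunching, the integrals of $y_j$ over $E_{-j}$ and over its complement are nondecreasing, and their sum is constant on $K$. So each is constant on $K$, and the integral in \eqref{e:small} is zero. That integral is also zero under any rule that does not depend on $u_j$ on $E$.

\emph{Step 1: The two sizes are almost tied.} Apply Lemma \ref{l:repair} with $R=K$, letting $\tilde p$ pick a fixed set of size $k\in\{L,H\}$ on $E$. With \eqref{e:small}, we get $g(k)\le\pi g(H)+(1-\pi)g(L)+C\omega$. Under both separation and bunching, it follows that $|g(H)-g(L)|\le C\omega$.

\emph{Step 2: A single-buyer inequality.} Let $\xi^*(u_1)$ be the mean of $y_1(u_1,\cdot)$ over $K^{N-1}$. This function is nondecreasing. Lemma \ref{l:repair} with $R=[0,1]$, together with \eqref{e:small} and Step 1, gives
\begin{equation}\label{e:key}
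\int_0^1(d-\mu)\cdot(\xi-\xi^*)\le C\omega
\end{equation}
for every $\xi:[0,1]\to\mathcal T$ that is implementable on each piece.

Put $\lambda=\min\{\pi,1-\pi\}/N$. By symmetry, conditional on $K^N$, buyer 1 has probability at least $\lambda$ of each of his three outcomes: exclusion, size $L$ and size $H$. Hence $\xi_2^*\ge\lambda$ to the right of $K$, and $\xi_1^*\le1-\lambda$ to the left of $K$.

For $s>\beta$ and $e\in\{(0,1),(1,1)\}$, take $\xi=\xi^*-\lambda e\one_{[\beta,s)}$. For $s<\alpha$ and $e\in\{(1,0),(1,1)\}$, take $\xi=\xi^*+\lambda e\one_{[s,\alpha)}$. These functions have values in $\mathcal T$ and are nondecreasing on each piece. So \eqref{e:key} gives, respectively,
\begin{equation}\label{e:sides}
\int_\beta^se\cdot(d-\mu)\ge-C\omega/\lambda,\qquad\int_s^\alpha e\cdot(d-\mu)\le C\omega/\lambda .
\end{equation}

\emph{Step 3: Bunched values lie on a line.} Under bunching, $\xi^*$ is constant on $K$, with a value in the interior of $\mathcal T$. We can add to it on $K$ a small positive multiple of any bounded implementable $Z$. So \eqref{e:key} gives
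\begin{equation}\label{e:pool}
\int_K(d-\mu)\cdot Z\le0 .
\end{equation}
Taking $Z=(1,1)\one_{[s,1]}$ and using $\int_K(d-\mu)=0$ proves (ii) for $s\in[\alpha,\beta]$.

Let $\nu\ne0$ be orthogonal to $h(\beta)-h(\alpha)$, and put $\zeta=\nu\cdot(h-\mu)$. Then $\zeta(\alpha)=\zeta(\beta)$. By \eqref{e:int},
\begin{equation}\label{e:zeta}
\int_s^t\nu\cdot(d-\mu)=(1-s)\zeta(s)-(1-t)\zeta(t).
\end{equation}
The left side vanishes for $(s,t)=(\alpha,\beta)$, so $\zeta(\alpha)=\zeta(\beta)=0$.

Suppose $\zeta$ is not identically zero on $K$. Replacing $\nu$ by $-\nu$ if necessary, pick $0<\rho<\sup_K\zeta$. The function $Z=\nu\one_{\zeta>\rho}$ is implementable, since for it the integral \eqref{e:ic} equals
\[
(\zeta(t)-\rho)^+-\one_{\zeta(s)>\rho}\,(\zeta(t)-\rho)\ge0 .
\]
Each component $(s,t)$ of $K\cap\{\zeta>\rho\}$ has $\zeta(s)=\zeta(t)=\rho$. By \eqref{e:zeta}, it contributes $\rho(t-s)>0$ to the integral in \eqref{e:pool}, a contradiction. Thus $h-\mu$ is a multiple of $h(\beta)-h(\alpha)$ throughout $[\alpha,\beta]$, and so is $d-\mu=h-\mu-(1-u)h'$.

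\emph{Step 4: Shrinking $I$.} Take open intervals $I_n\ni u_0$ whose lengths tend to zero. If bunching occurs for some $n$, then Step 3 and \eqref{e:sides} with $\omega=0$ give (i)--(iii). Otherwise $\lambda=1/(2N)$ for all $n$, while $\omega\to0$ and $\mu\to d(u_0)$. The limit of \eqref{e:sides} then gives (i)--(iii) with $\alpha=\beta=u_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pair}]
In this proof, ironing intervals and contact points refer to size $H$. Take $u_0\in(0,1)$ and $\alpha,\beta,\mu$ from Lemma \ref{l:local}. By (i) and (ii), a line of slope $\mu_1+\mu_2$ lies below $\Psi_H$ and touches it at $\alpha$ and $\beta$. So $\alpha$ and $\beta$ are contact points, and $\ov\psi_H=\mu_1+\mu_2$ on $[\alpha,\beta]$. An ironing interval that contains $u_0$ thus lies in $[\alpha,\beta]$. By (i), $w_H'/w_L'$ is constant on it.

Let $\ov d$ equal the mean of $d$ on each ironing interval, and let $\ov d=d$ at contact points in $(0,1)$. Then $\ov d_1+\ov d_2=\ov\psi_H$. On $[\alpha,\beta]\cap(0,1)$, the vector $\ov d-\mu$ is a multiple of a positive vector, and its entries sum to zero. Hence
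\begin{equation}\label{e:flat}
\ov d=\mu\quad\text{on }[\alpha,\beta]\cap(0,1).
\end{equation}
In particular, the value of $\ov d$ on an ironing interval agrees with $d$ at its endpoints in $(0,1)$. So $\ov d$ is continuous on $(0,1)$. We extend it continuously to $0$ or $1$ if an ironing interval ends there.

Suppose $\ov d_2(s)>\ov d_2(t)$ for some $0<s<t<1$. Moving $t$ to the right end of its ironing interval, if it lies in one, we may assume that $t$ is a contact point. Let $u_0<t$ be the largest maximizer of $\ov d_2$ on $[s,t]$. For this $u_0$, \eqref{e:flat} forces $\beta=u_0$. As $u_0$ and $t$ are contact points,
\[
\int_\beta^t(d_2-\mu_2)=\int_{u_0}^t\big(\ov d_2-\ov d_2(u_0)\big)<0,
\]
contrary to (iii).

Similarly, suppose $\ov d_1(s)>\ov d_1(t)$. We may move $s$ left to a contact point and let $u_0>s$ be the smallest minimizer of $\ov d_1$ on $[s,t]$. Then $\alpha=u_0$ and $\int_s^\alpha(d_1-\mu_1)>0$, again contrary to (iii). So both entries of $\ov d$ are nondecreasing.

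The function $\int_0^u\ov d_1$ is therefore convex. It equals $\Psi_L$ at contact points and is affine on each ironing interval. There it falls short of $\Psi_L$ by a positive multiple of $\Psi_H-\ov\Psi_H$, because $w_L'/w_H'$ is constant. Hence it is $\ov\Psi_L$. It follows that $L$ and $H$ have the same ironing intervals and that $\ov\psi_H-\ov\psi_L=\ov d_2$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sep}]
Separable environments are ironable, so Proposition \ref{p:suff} gives one direction. Suppose $v$ is not separable. Then some ratio $v_\theta(\cdot,k)/v_\theta(\cdot,1)$ is continuous and nonconstant. So there are sizes $L,H$ and an interval $S=[\theta_0,\theta_4]$ on which $v_\theta(\cdot,H)/v_\theta(\cdot,L)$ exceeds one and is not constant. Choose $\theta_0<\theta_1<\theta_2<\theta_3<\theta_4$ such that it is not constant on $[\theta_1,\theta_2]$.

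\emph{Step 1: A gap on the type space $S$.} Take $F$ with a continuous positive density on $S$, with $F(\theta_1)=1/2$ and $F(\theta_3)=1/2+\delta$. For $\theta\in[\theta_1,\theta_3]$, equation \eqref{e:int} gives
\[
\Psi_L(F(\theta))=v(\theta_0,L)-v(\theta,L)/2+O(\delta).
\]
By convexity, $\ov\Psi_L(F(\theta))\le\Psi_L(F(\theta_3))F(\theta)/F(\theta_3)=\Psi_L(F(\theta_3))+O(\delta)$. For small $\delta$, all types in $[\theta_1,\theta_2]$ thus lie in one ironing interval of size $L$. By Lemma \ref{l:pair}, there is a $\Phi$ for which the optimal profits on $S$ satisfy $D_S<V_S$.

\emph{Step 2: Full support.} Let $F_\varepsilon$ have a continuous positive density on $[0,\ov\theta]$, mass $\varepsilon$ outside $S$, and conditional distribution $F$ on $S$. Let $\varepsilon_+\le\varepsilon$ be the mass above $S$. A dominant-strategy mechanism remains one when restricted to $S^N$, and participation bounds its payments from above. So under $F_\varepsilon$ it earns at most $D_S+O(\varepsilon)$.

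Take a symmetric Bayesian mechanism on $S$ that earns more than $D_S$ and leaves $\theta_0$ zero utility. Mixing in a small probability of no trade, we may assume that its interim allocation satisfies $\sum_kX_k\le1-\eta$ for some $\eta>0$. Let $P$ be its interim payment. For $\theta>\theta_4$, let $(X(\theta),P(\theta))$ be a measurable choice of that type's best contract in the closure of the menu. Let $X^+$ be the mean of $X$ above $S$, or zero if $\varepsilon_+=0$. Define $b\in\mathbb R^N$ by
\[
b_k=\frac{\varepsilon_+}{1-\varepsilon}(k-1)(X_k^++b_k).
\]
For small $\varepsilon$, we have $b\ge0$ and $b=O(\varepsilon)$, so $X(\theta)+b$ is a feasible lottery.

Under $F_\varepsilon$, use the old rule if all types lie in $S$. If one buyer has a type $\theta>\theta_4$ and all others lie in $S$, give him the lottery $X(\theta)+b$. Complete the consumer set with rivals drawn uniformly, and serve nobody if he is excluded. At all other profiles, serve nobody.

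With $a=(1-\varepsilon)^{N-1}$, the choice of $b$ gives every type $\theta\ge\theta_0$ the interim allocation $a(X(\theta)+b)$. Charge this type $a\big(P(\theta)+\sum_kb_kv(\theta_0,k)\big)$. Lower types get and pay nothing. The terms in $b$ do not affect choices among the nonzero contracts. Type $\theta_0$ gets zero from his best such contract, so higher types want to participate and lower types do not. The mechanism is therefore Bayesian. As $\varepsilon\to0$, its profit tends to that of the mechanism on $S$, which exceeds $D_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
We use the coordinates $h$, $d$ and $y_i$ with $L=1$ and $H=2$, now also allowing $J=\emptyset$. Put $\gamma=1/(8M^2)$. Enumerate the pairs
\[
(r,s)\in\{1,\dots,M^2\}\times\{1/M,2/M,\dots,1\}
\]
as $(r_n,s_n)$ for $n=1,\dots,M^3$, with $r_n$ nondecreasing. Define
\[
e^n=(1+s_n,\,1),\qquad\xi^n=\Big(\frac12+\frac{s_n}4,\ \frac38+r_n\gamma-\frac{s_n}4-\frac{s_n^2}8\Big)\in\mathcal T .
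\]
Then $e^n\cdot\xi^n\ge1/2$, and for $j<n$,
\begin{equation}\label{e:gap}
e^n\cdot(\xi^n-\xi^j)=(r_n-r_j)\gamma+(s_n-s_j)^2/8\ge\gamma .
\end{equation}
Let $S_n=[1-4^{-n},\,1-4^{-n}/2]$. These intervals are disjoint and move to the right with $n$, and both entries of $4^ne^n$ strictly increase with $n$. So we can choose a smooth $h$, with positive entries and positive derivatives, such that $|h-4^ne^n|\le4^n\gamma/2$ on $S_n$ and both entries of $h(1)$ are at most $3\cdot4^{M^3}$. Set $w_1=h_1$ and $w_2=h_1+h_2$.

Offer buyer 1 each lottery $\xi^n$ at the price $P_n=4^n\gamma/2$. Buyer 2 pays nothing and is admitted exactly when the lottery calls for size two. By \eqref{e:gap}, a type in $S_n$ strictly prefers contract $n$ to every earlier contract. He also strictly prefers it to abstaining, so he pays at least $P_n$. Hence $V(0)\ge\sum_n|S_n|P_n=M^3\gamma/4=M/32$.

In a dominant-strategy mechanism, Lemma \ref{l:ic}(c) makes each entry $j$ of $y_i(\cdot,u_{-i})$ the indicator of the types above some threshold $t$. By \eqref{e:int}, it contributes $(1-t)h_j(t)$ to profit. If $4^{-n}<1-t\le4^{1-n}$ with $n\le M^3$, then $h_j(t)\le3\cdot4^n$, and the contribution is at most $12$. If $1-t\le4^{-M^3}$, it is at most $3$. With two buyers and two entries, $D(0)\le48$.
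\end{proof}

\section*{References}
{\small
Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.

Briest, P., Chawla, S., Kleinberg, R., Weinberg, S.M. (2015). Pricing lotteries. \emph{Journal of Economic Theory} 156, 144--174.

Chen, Y.-C., He, W., Li, J., Sun, Y. (2019). Equivalence of stochastic and deterministic mechanisms. \emph{Econometrica} 87, 1367--1390.

Cornelli, F. (1996). Optimal selling procedures with fixed costs. \emph{Journal of Economic Theory} 71, 1--30.

Gershkov, A., Goeree, J.K., Kushnir, A., Moldovanu, B., Shi, X. (2013). On the equivalence of Bayesian and dominant strategy implementation. \emph{Econometrica} 81, 197--220.

Haghpanah, N., Immorlica, N., Mirrokni, V., Munagala, K. (2013). Optimal auctions with positive network externalities. \emph{ACM Transactions on Economics and Computation} 1(2).

Hart, S., Nisan, N. (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183, 991--1029.

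Hartline, J.D., Lucier, B. (2010). Bayesian algorithmic mechanism design. \emph{Proceedings of STOC 2010}. arXiv:0909.4756.

Kushnir, A., Liu, S. (2019). On the equivalence of Bayesian and dominant strategy implementation for environments with nonlinear utilities. \emph{Economic Theory} 67, 617--644.

Manelli, A.M., Vincent, D.R. (2010). Bayesian and dominant-strategy implementation in the independent private-values model. \emph{Econometrica} 78, 1905--1938.

Meisner, V., Pillath, P. (2024). Monetizing digital content with network effects: A mechanism-design approach. arXiv:2408.15196.

Milgrom, P., Segal, I. (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.

Mookherjee, D., Reichelstein, S. (1992). Dominant strategy implementation of Bayesian incentive compatible allocation rules. \emph{Journal of Economic Theory} 56, 378--399.

Myerson, R.B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

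Strausz, R. (2006). Deterministic versus stochastic mechanisms in principal--agent models. \emph{Journal of Economic Theory} 128, 306--314.

Toikka, J. (2011). Ironing without control. \emph{Journal of Economic Theory} 146, 2510--2526.

Whitmeyer, M. (2026). Wherefore BIC = DIC? arXiv:2609.26223.
}

\end{document}
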